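\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title[Quasilinear Schr\"odinger flows]
{On Hardy's uncertainty principle for quasilinear Schr\"odinger equations and Schr\"odinger maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about uniqueness for nonlinear Schr\"odinger flows in which the nonlinearity acts on derivatives of the solution. We consider quasilinear systems
\begin{equation}\label{QL}
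\p_tu=J(u,\nabla u)\,g^{jk}(u,\nabla u)\,\p_j\p_ku+F(u,\nabla u)
\end{equation}
for $u:\R^n\times[0,1]\to\C^m=\R^{2m}$, and the Schr\"odinger map equation
\begin{equation}\label{SM}
\p_tu=J(u)\,D_j\p_ju
\end{equation}
for maps of $\R^n\times[0,1]$ into a K\"ahler manifold $\mathcal N$. Repeated indices are summed. In \eqref{QL}, $(g^{jk})$ is a real positive definite symmetric matrix and $J$ is a real linear map with $J^2=-I$; the standard case is $J=i$. In \eqref{SM}, $J$ is the complex structure of $\mathcal N$ and $D$ is the covariant derivative along $u$. For $\mathcal N=\mathbb S^2$ this is the Landau--Lifshitz equation $\p_tu=u\times\Delta u$.

We ask how fast the difference of two distinct solutions can decay at both of the times $t=0$ and $t=1$.

For the free equation $\p_tu=i\Delta u$ the answer is a restatement of Hardy's uncertainty principle \cite{Ha}. If $u(x,0)=O(e^{-|x|^2/\beta^2})$, $u(x,1)=O(e^{-|x|^2/\alpha^2})$ and $\alpha\beta<4$, then $u\equiv0$. For $\alpha\beta=4$ there are Gaussian solutions with this decay.

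For semilinear equations without derivatives in the nonlinearity, Kenig, Ponce and Vega \cite{KPV1} obtained uniqueness from a support condition at two times. Escauriaza, Kenig, Ponce and Vega replaced the support condition by Gaussian decay with a large constant \cite{EKPV1}, and later reached the optimal range $\alpha\beta<4$ \cite{EKPV2,EKPV3}.

Gradient terms were allowed by Ionescu and Kenig \cite{IK}, under support conditions, and by Dong and Staubach \cite{DS}, who also treat some polynomial derivative nonlinearities. In these works the principal part is the flat Laplacian and the optimal constant is not obtained. Linear equations with static magnetic fields were studied in \cite{BFGRV}, and with the optimal constant in \cite{CF}, under a structural condition on the field. Static metrics with $|x||\nabla g|$ small were studied by Federico, Li and Yu \cite{FLY}, and the two linear settings are combined in \cite{FSWZZ}.

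To our knowledge, it has remained open whether Hardy's principle holds for \eqref{QL} and \eqref{SM}. The difference of two solutions satisfies a linear equation whose metric, magnetic field and gradient terms all depend on time. Moreover, the natural solution spaces are translation invariant, so these coefficients have no rate of decay at infinity. We shall prove that the principle holds with Hardy's own constant. For Schr\"odinger maps there is no restriction on the dimension, the target or the size of the solutions. For large solutions of \eqref{QL} in dimension $n\geq2$ we need a convexity condition on the metric, and without it we obtain uniqueness outside a bounded set.

We begin with the linear result. Let $Q_k$ be the unit cube centered at $k\in\mathbb Z^n$. A function $\mu\geq0$ on $\R^n$ will be called \emph{summable} if $\sum_k\sup_{Q_k}\mu<\infty$. Consider
\[
P=iD_t+D_j\,g^{jk}D_k,\qquad D_t=D_0=\p_t+A_0,\quad D_j=\p_j+A_j,
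\]
on $\R^n\times[0,1]$. The $A_l$ are skew-Hermitian $m\times m$ matrices of class $C^1$, and $\Omega_{jl}=[D_j,D_l]$, $0\le j,l\le n$, is their curvature. The matrix $g=(g^{jk})$ is real, symmetric, positive definite and $C^1$, with bounded continuous $x$-derivatives up to order three. We write $Dw=(D_1w,\dots,D_nw)$, and for $\beta>0$ we say that $f\in\mathcal G_\beta$ if
\[
\int_{\R^n}(|f|^2+|Df|^2)\,e^{2|x|^2/\beta^2}dx<\infty .
\]
In Theorems \ref{T2} and \ref{T3} this is understood with $D=\nabla$. Finally, $g(\cdot,t)$ \emph{admits a convex function} if some $\psi\in C^4(\R^n)$ has everywhere positive definite Hessian in the Riemannian metric $g(\cdot,t)^{-1}$.

\begin{theorem}\label{T1}
Let $w\in C^2(\R^n\times[0,1]:\C^m)$, with $w$, $Dw$ and $D_tw$ in $L^\infty_tL^2_x$. Assume that for a summable function $\mu$
\begin{equation}\label{coef}
|g-I|+|\nabla_{x,t}\,g|+|\Omega|\leq\mu(x),
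\end{equation}
\begin{equation}\label{ineq}
|Pw|\leq\mu(x)\,(|w|+|Dw|).
\end{equation}
If
\begin{equation}\label{decay}
w(\cdot,0)\in\mathcal G_\beta,\qquad w(\cdot,1)\in\mathcal G_\alpha,\qquad\alpha\beta<4,
\end{equation}
then $w$ vanishes outside a bounded set. Moreover, $w(\cdot,t)\equiv0$ at every $t\in(0,1)$ at which $g(\cdot,t)$ admits a convex function.
\end{theorem}

For the equation \eqref{QL} we assume that $J,g,F$ are smooth functions of $\zeta=(u,\nabla u)$ and that, for $p=1$ or $p=2$,
\begin{equation}\label{order}
|J(\zeta)-i|+|g(\zeta)-I|=O(|\zeta|^p),\quad F(\zeta)=O(|\zeta|^{p+1})\quad\text{as }\zeta\to0 .
\end{equation}
These are the quadratic and the cubic case. Let $\ell^pH^s$ be the space of $f\in H^s_{loc}$ with $(\|f\|_{H^s(Q_k)})_k\in\ell^p$, so that $\ell^2H^s=H^s(\R^n)$.

\begin{theorem}\label{T2}
Assume \eqref{order}. Let $s>n/2+5$ be an integer, and let $u_1,u_2\in C([0,1]:\ell^pH^s)$ solve \eqref{QL}. If
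\begin{equation}\label{diff}
(u_1-u_2)(\cdot,0)\in\mathcal G_\beta,\quad(u_1-u_2)(\cdot,1)\in\mathcal G_\alpha,\quad\alpha\beta<4,
\end{equation}
then $u_1=u_2$ outside a bounded set, and $u_1(\cdot,t)\equiv u_2(\cdot,t)$ at every $t\in(0,1)$ at which $g(u_1,\nabla u_1)$ admits a convex function.

In particular, $u_1\equiv u_2$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n=1$;
\item[(ii)] $g\equiv I$;
\item[(iii)] $\sup_t\|u_1(\cdot,t)\|_{\ell^pH^s}\leq\ep_0$, where $\ep_0>0$ depends only on the equation and on $s$.
\end{enumerate}
\end{theorem}

For \eqref{SM} we regard $\mathcal N$ as a smooth submanifold of some $\R^d$, which gives a meaning to differences and to Sobolev norms.

\begin{theorem}\label{T3}
Let $s>n/2+5$ be an integer. Let $u_1,u_2$ be solutions of \eqref{SM} with values in a compact subset of $\mathcal N$ and with $\nabla u_1,\nabla u_2\in C([0,1]:H^s(\R^n))$. If \eqref{diff} holds, then $u_1\equiv u_2$.
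\end{theorem}

\underline{Remarks}

a) The constant $4$ cannot be increased in any of the three theorems, since each contains the free equation (take $\mathcal N=\C$ in Theorem \ref{T3}). We do not treat the endpoint $\alpha\beta=4$, and we have not tried to lower $s$. For solutions that satisfy the hypotheses for every $s$, interpolation on unit cubes shows that the gradient can be dropped from the definition of $\mathcal G_\beta$.

b) Case (ii) of Theorem \ref{T2} covers the semilinear equations with derivative nonlinearities, with no structural condition on $F$. In case (iii) the solution $u_2$ may be large. Taking $u_1=0$, we see that no nonzero solution of \eqref{QL} in this class has the decay \eqref{diff}, whether or not its metric traps geodesics. The skew mean curvature flow of codimension two graphs (see \cite{HT} for this flow) has the form \eqref{QL} with $p=2$. Theorem \ref{T3} applies to the tangent vectors of vortex filaments moving by the binormal flow.

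c) Convexity is the usual pseudoconvexity hypothesis of Carleman's method, and it is used only inside a bounded set. We do not know whether it can be removed from Theorem \ref{T2}.

d) The proof has three steps. First we replace $|x|$ by a convex function $\vr$ whose Hessian dominates $\mu$ at infinity. It is an average of translates of the Morawetz weight, a device familiar from \cite{CKSTT}. With it we show that some exponential decay persists for $0<t<1$, as was done for potentials in \cite{KPV1}. Next we use Gaussian weights $(\vr-R)^2/y(t)^2$, as in \cite{EKPV1,EKPV2,EKPV3}. They are admissible when $y^3y''<16$, which is a form of the differential inequality in \cite{EKPV3}. We let $y$ also depend slowly on $\vr$, so that a single weight joins a profile $y$ that nearly vanishes at one time to a weight for which all integrals are known to converge. Deforming weights near infinity goes back at least to Froese and Herbst \cite{FH}. The condition $\alpha\beta<4$ is what keeps our deformation admissible, and the outcome is that $w$ has compact support. The last step is the local Carleman argument of Isakov \cite{Is}.

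e) Solutions of \eqref{QL} with $J=i$ are constructed in \cite{KPV2} in weighted spaces. They are constructed in \cite{MMT1,MMT2,MMT3} in $H^s$ for cubic equations, and in spaces of the type $\ell^1H^s$ for quadratic ones. For \eqref{SM} see \cite{DW,Mc}. The comparison of two maps along the geodesics that join them is used in \cite{Mc}.

Section 2 contains the construction of $\vr$, the basic identity and the exponential decay. In Section 3 we prove the Carleman estimates and deduce that $w$ has compact support. The three theorems are proved in Section 4.

\section{convex weights and exponential decay}

In this section and the next, unless stated otherwise, we make the assumptions of Theorem \ref{T1}, except that \eqref{ineq} \emph{is required only for $x$ outside some ball}. We write $\la x\ra=(1+|x|^2)^{1/2}$. The Hermitian product $\la\cdot,\cdot\ra$ of $\C^m$ is linear in its first argument.

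\begin{lemma}\label{Lrho}
There are $\vr\in C^\infty(\R^n)$, with bounded derivatives of every positive order, and a function $\nu$ such that
\[
\vr\leq|x|,\qquad|\nabla\vr|\leq1,\qquad\nabla^2\vr\geq\nu I,\qquad c\la x\ra^{-3}\leq\nu\leq1,
\]
for some $c>0$, and such that, as $|x|\to\infty$,
\[
\vr/|x|\to1,\qquad|\nabla\vr|\to1,\qquad\nabla^2\vr\to0,\qquad\mu/\nu\to0 .
\]
\end{lemma}

\begin{proof}
Put $\mu_k=\sup_{Q_k}\mu$. Since $\sum\mu_k<\infty$, there are $c_k>0$ with $\sum c_k=1$ and $\mu_k/c_k\to0$ as $|k|\to\infty$. Define
\begin{equation}\label{rho}
\vr(x)=\sum_kc_k\big(\la x-k\ra-\la k\ra\big),\qquad\nu(x)=\sum_kc_k\la x-k\ra^{-3}.
\end{equation}
We have $|\la x-k\ra-\la k\ra|\leq|x|$ and $\nabla^2\la x\ra\geq\la x\ra^{-3}I$. This gives the inequalities. The first three limits hold for each function $\la x-k\ra-\la k\ra$, whose gradient differs from $x/|x|$ by $o(1)$, and they pass to $\vr$ by dominated convergence. The last one holds because $\nu\geq c(n)c_k$ on $Q_k$.
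\end{proof}

For a real function $\phi(x,t)$ of class $C^4$ we set
\[
X^j=g^{jk}\p_k\phi,\qquad\Delta_g\phi=\p_jX^j,\qquad Mf=2X^jD_jf+(\Delta_g\phi+i\phi_t)f,
\]
\[
H_\phi(\xi)=\big(g^{jk}\p_jX^l-\tfrac12X^j\p_jg^{kl}\big)\re\la\xi_k,\xi_l\ra .
\]
The form $H_\phi$ is the Riemannian Hessian of $\phi(\cdot,t)$ with raised indices.

\begin{lemma}\label{Lid}
Let $f\in C^2$ and $\mathcal I=2X^j\im\la D_jf,f\ra+\phi_t|f|^2$. Then
\begin{equation}\label{id}
\p_t\mathcal I+\dv\mathcal F=\mathcal B+2\re\la Pf,Mf\ra,
\end{equation}
where
\[
\mathcal B=4H_\phi(Df)+4g^{jk}\p_k\phi_t\im\la D_jf,f\ra+(\phi_{tt}-\Delta_g^2\phi)|f|^2+\mathcal E,
\]
\[
|\mathcal E|\leq C\mu\,|\nabla\phi|\,|f|\,(|f|+|Df|),
\]
\[
|\mathcal F|\leq C\Big(|\phi_t|+\sum_{j=1}^3|\nabla^j\phi|\Big)\big(|f|^2+|Df|^2+|f||D_tf|\big).
\]
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to the divergence of a field that obeys the bound stated for $\mathcal F$. We differentiate $\mathcal I$, use $D_tD_j=D_jD_t+\Omega_{0j}$, and move $D_j$ off $D_tf$. This gives
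\begin{align*}
\p_t\mathcal I\simeq{}&2\p_tX^j\im\la D_jf,f\ra+2X^j\im\la\Omega_{0j}f,f\ra\\
&+\phi_{tt}|f|^2+2\re\la iD_tf,Mf\ra .
\end{align*}
By the definition of $P$,
\[
2\re\la iD_tf,Mf\ra\simeq2\re\la Pf,Mf\ra+2g^{jk}\re\la D_kf,D_jMf\ra .
\]
Now
\begin{align*}
D_jMf={}&2\p_jX^lD_lf+2X^l(D_lD_jf+\Omega_{jl}f)\\
&+(\Delta_g\phi+i\phi_t)D_jf+\p_j(\Delta_g\phi+i\phi_t)\,f,
\end{align*}
and $4g^{jk}X^l\re\la D_kf,D_lD_jf\ra=2g^{jk}X^l\p_l\la D_kf,D_jf\ra$. Therefore
\begin{align*}
2g^{jk}\re\la D_kf,D_jMf\ra\simeq{}&4H_\phi(Df)+4g^{jk}X^l\re\la D_kf,\Omega_{jl}f\ra\\
&-\Delta_g^2\phi\,|f|^2+2g^{jk}\p_j\phi_t\im\la D_kf,f\ra .
\end{align*}
Since $\p_tX^j=g^{jk}\p_k\phi_t+\p_tg^{jk}\p_k\phi$, we obtain \eqref{id}, with $\mathcal E$ the sum of the three terms that contain $\p_tg$ or $\Omega$.
\end{proof}

We shall mostly take $\phi=\Phi(t,\vr(x))$. Primes on $\Phi$ denote derivatives in its second variable. Put
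\[
Yf=g^{jk}\p_k\vr\,D_jf,\qquad\gamma=g^{jk}\p_j\vr\,\p_k\vr .
\]
By \eqref{coef} and Lemma \ref{Lrho}, $\gamma\to1$ and $\Delta_g\vr\to0$ as $|x|\to\infty$, uniformly in $t$, and
\begin{equation}\label{hess}
H_\vr(\xi)\geq\nu\,|g\xi|^2-C|\nabla g||\xi|^2 .
\end{equation}
Also $H_\phi(\xi)=\Phi''|g^{jk}\p_k\vr\,\xi_j|^2+\Phi'H_\vr(\xi)$. Since $\mu=o(\nu)$, we can fix $R_1$ so large that, for $|x|\geq R_1$, the inequality \eqref{ineq} holds,
\begin{equation}\label{far}
H_\vr(\xi)\geq\tfrac12\nu|\xi|^2,\qquad|\nabla\vr|^2\geq\tfrac12,\qquad3\mu\leq\nu,
\end{equation}
and, whenever $\Phi'\geq0$,
\begin{equation}\label{Brad}
\begin{aligned}
\mathcal B\geq{}&4\Phi''|Yf|^2+4\Phi_t'\im\la Yf,f\ra+\Phi_{tt}|f|^2\\
&+\nu\,\Phi'|Df|^2-C\sum_{j=1}^4|\Phi^{(j)}|\,|f|^2 .
\end{aligned}
\end{equation}
Neither $R_1$ nor $C$ depends on $\Phi$.

\begin{lemma}\label{Lexp}
There is $\eta_0>0$ such that
\[
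\int_0^1\!\!\int_{\R^n}(|w|^2+|Dw|^2)\,e^{\eta_0|x|}\,dx\,dt<\infty .
\]
\end{lemma}

\begin{proof}
For $\eta,\delta\in(0,1]$ let $\omega(r)=(\delta+e^{-\eta r})^{-1}$. This function is bounded and $\omega'=\eta\,\omega(1-\delta\omega)$. Hence $0\leq\omega'\leq\eta\omega$ and $|\omega''|+|\omega'''|\leq C\omega$. Evaluating $\omega$ and $\omega'$ at $\vr(x)$, define the finite quantities
\[
\mathcal M=\sup_t\int\omega|w|^2dx,\qquad
\mathcal Z=\int_0^1\!\!\int\big(\omega'|Yw|^2+\nu\omega|Dw|^2\big)dx\,dt .
\]

Apply Lemma \ref{Lid} with $f=w$ and with a time independent $\Phi$ such that $\Phi'=\omega$. Then $|Mw|\leq C\omega(|w|+|Dw|)$. By \eqref{ineq}, \eqref{Brad} and $\mu=o(\nu)$, the right side of \eqref{id} is at least
\[
4\omega'|Yw|^2+\tfrac12\nu\omega|Dw|^2-C\omega|w|^2
\]
outside a fixed ball. Inside that ball it is bounded. The field $\mathcal F$ is integrable, and \eqref{decay} bounds $\int|\mathcal I|\,dx$ at $t=0$ and $t=1$. Integrating \eqref{id}, we find
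\begin{equation}\label{Z}
\mathcal Z\leq C(1+\mathcal M),
\end{equation}
with $C$ independent of $\eta$ and $\delta$.

On the other hand,
\[
\frac d{dt}\int\omega|w|^2dx=2\int\omega'\im\la Yw,w\ra\,dx+2\int\omega\im\la Pw,w\ra\,dx .
\]
Outside a ball that depends on $\eta$ we have $\mu\leq\eta\nu\leq\eta\sqrt\nu$. The Cauchy--Schwarz inequality then gives
\[
\mathcal M\leq C_\eta+2\eta\mathcal M+4\sqrt{\eta\mathcal M\mathcal Z},
\]
with $C_\eta$ independent of $\delta$. For a fixed small $\eta$, this and \eqref{Z} bound $\mathcal M$ and $\mathcal Z$ uniformly in $\delta$. We let $\delta\to0$. Since $\nu\geq c\la x\ra^{-3}$ and $\vr/|x|\to1$, the lemma holds with $\eta_0=\eta/2$.
\end{proof}

\section{carleman estimates}

We now apply Lemma \ref{Lid} to $f=e^\phi w$. With $h=g^{jk}\p_j\phi\,\p_k\phi$ one has
\[
Pf=e^\phi Pw+Mf-hf .
\]
Since $X^j\p_jh=2H_\phi(\nabla\phi)$,
\[
-2\re\la hf,Mf\ra=4H_\phi(\nabla\phi)|f|^2-\dv(2h|f|^2X).
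\]
Using also $2\re\la e^\phi Pw,Mf\ra\geq-|e^\phi Pw|^2-|Mf|^2$, we obtain from \eqref{id}
\begin{equation}\label{carl}
\p_t\mathcal I+\dv\big(\mathcal F+2h|f|^2X\big)\geq\mathcal Q,
\end{equation}
where
\[
\mathcal Q=\mathcal B+4H_\phi(\nabla\phi)|f|^2+|Mf|^2-|e^\phi Pw|^2 .
\]
This holds for any $w\in C^2$.

The next lemma bounds $\mathcal Q$ from below when $\phi=\Phi(t,\vr)$. It is expressed through $v=-\Phi_t/\Phi'$, the velocity of the level curves of $\Phi$.

\begin{lemma}\label{Lpt}
At every point where
\begin{equation}\label{adm}
|x|\geq R_1,\qquad\Phi'>\mu,\qquad4\Phi''\geq-\Phi'^2,
\end{equation}
we have $\mathcal Q\geq(\Gamma-E)|f|^2$, where
\begin{align*}
\Gamma&=4\gamma^2\Phi''\Phi'^2-\Phi'(v_t+vv'),\\
E&=4v'^2+2(\Delta_g\vr)^2\Phi'^2+C\Big(\Phi''^2+\sum_{j=1}^4|\Phi^{(j)}|\Big),
\end{align*}
and $C$ does not depend on $\Phi$.
\end{lemma}

\begin{proof}
By \eqref{far}, $4H_\phi(\nabla\phi)\geq4\gamma^2\Phi''\Phi'^2+\nu\Phi'^3$. By \eqref{ineq}, and because $3\mu^2\leq\nu\Phi'$,
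\[
|e^\phi Pw|^2\leq\nu\Phi'\big(|f|^2+|Df|^2+\Phi'^2|f|^2\big).
\]
Together with \eqref{Brad}, this shows that $\mathcal Q+C\sum_{j=1}^4|\Phi^{(j)}||f|^2$ is at least
\begin{equation}\label{form}
4\Phi''|Yf|^2+4\Phi_t'\im\la Yf,f\ra+(\Phi_{tt}+4\gamma^2\Phi''\Phi'^2)|f|^2+|Mf|^2 .
\end{equation}
Write $Yf=q+\frac i2vf$, so that $Mf=2\Phi'q+(\Delta_g\phi)f$. Differentiating the relation $\Phi_t+v\Phi'=0$ gives
\[
\Phi_t'+v\Phi''=-v'\Phi',\qquad\Phi_{tt}+2v\Phi_t'+v^2\Phi''=-\Phi'(v_t+vv').
\]
Hence \eqref{form} equals
\[
4\Phi''|q|^2-4v'\Phi'\im\la q,f\ra+\Gamma|f|^2+|Mf|^2 .
\]
We have $|Mf|^2\geq2\Phi'^2|q|^2-(\Delta_g\phi)^2|f|^2$ and
\[
4|v'\Phi'|\,|q|\,|f|\leq\Phi'^2|q|^2+4v'^2|f|^2 .
\]
By \eqref{adm} the total coefficient of $|q|^2$ is nonnegative. The lemma follows, since $\Delta_g\phi=\Phi'\Delta_g\vr+\gamma\Phi''$.
\end{proof}

Suppose that $\Phi=G(z)$, where $z=(\vr-R)/y(t)$. Then $v=zy'$, $v'=y'/y$ and $v_t+vv'=zy''$. Therefore
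\begin{equation}\label{Gam}
\Gamma=\frac{G'}{y^4}\,\big(4\gamma^2G'G''-z\,y^3y''\big),
\end{equation}
which for $G(z)=z^2$ becomes
\begin{equation}\label{Gam2}
\Gamma=\frac{2z^2}{y^4}\,\big(16\gamma^2-y^3y''\big).
\end{equation}

\begin{theorem}\label{Tmid}
Let $a>\alpha$ and $b>\beta$ satisfy $ab<4$, and let $t_*=b/(a+b)$. Then $w(\cdot,t_*)$ has compact support.
\end{theorem}

\begin{proof}
For $0<\kappa\leq\kappa_1=6ab$ define $y_\kappa>0$ on $[0,1]$ by
\[
y_\kappa(t)^2=(a+b)^2(t-t_*)^2+\kappa\,t(1-t),
\]
and let $\bar y=\max y_{\kappa_1}$. Then $y_\kappa\leq\bar y$, $y_\kappa(0)=b$, $y_\kappa(1)=a$, and
\begin{equation}\label{erm}
y_\kappa^3y_\kappa''=a^2b^2-(ab-\kappa/2)^2\leq a^2b^2<16 .
\end{equation}
For $\kappa=\kappa_1$ this quantity equals $-3a^2b^2$. For $\kappa=\ep^2$ with $\ep>0$ small it is positive, and $y=y_{\ep^2}$ satisfies
\begin{equation}\label{yeps}
y\geq c\,\ep,\qquad|y'|\leq a+b,\qquad y(t)\leq C\ep\ \text{ if }|t-t_*|\leq\ep .
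\end{equation}
The bound on $y'$ comes from $y'^2+yy''=(a+b)^2-\kappa$.

Let $\delta_0=(16-a^2b^2)/2$. Fix $R\geq R_1$, independent of $\ep$, so that for $|x|\geq R$
\begin{equation}\label{R}
16\gamma^2-a^2b^2\geq\delta_0,\qquad8\bar y^2(\Delta_g\vr)^2\leq\delta_0,\qquad\mu\leq1/\bar y .
\end{equation}
Put $\sigma=\vr-R$. Note that $\sigma\geq0$ implies $|x|\geq R$.

We now define the weight. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For large $L$ set $\chi_L(r)=\chi(\log r/\log L)$ if $r>0$, and $\chi_L(r)=1$ if $r\leq0$. Then
\begin{equation}\label{slow}
|\chi_L^{(j)}(r)|\leq\frac{C}{r^j\log L},\qquad r>0,\quad1\leq j\leq4 .
\end{equation}
Let $G_0$ be smooth and nondecreasing, with $G_0(z)=0$ for $z\leq0$ and $G_0(z)=z^2$ for $z\geq1$. Choose $\lambda\in(0,1]$ with $8\lambda\leq\eta_0\min y_{\kappa_1}$, where $\eta_0$ is given by Lemma \ref{Lexp}. Define $G$ and $\kappa(\sigma)$ by
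\[
G(0)=0,\qquad G'=\chi_{L^3}\,G_0'+(1-\chi_{L^3})\lambda,
\]
\[
\kappa(\sigma)=\chi_L(\sigma)\,\ep^2+(1-\chi_L(\sigma))\,\kappa_1,
\]
and take
\[
\phi=\Phi=G(z),\qquad z=\frac{\sigma}{y_{\kappa(\sigma)}(t)} .
\]
The parameter $L$ will be large depending on $\ep$. In particular, $z\leq L^3$ when $\sigma\leq L^2$, so that $G(z)=G_0(z)$ there.

We claim that there is $z_0\geq1$, independent of $\ep$ and $L$, such that
\begin{equation}\label{claim}
\mathcal Q\geq|f|^2\qquad\text{wherever }z\geq z_0 .
\end{equation}
By Lemma \ref{Lpt} it is enough to verify \eqref{adm} and $\Gamma-E\geq1$. We do this in three regions.

\emph{The region $\sigma\leq L$, $z\geq1$.} Here $y=y_{\ep^2}$, $\Phi'=2z/y$, $\Phi''=2/y^2$ and $\Phi'''=0$. So \eqref{adm} holds. By \eqref{Gam2}--\eqref{R},
\[
\Gamma\geq\frac{2\delta_0z^2}{y^4},\qquad E\leq\frac{\delta_0z^2+Cz}{y^4},
\]
with $C$ independent of $\ep$ and $L$. As $y\leq\bar y$, we get $\Gamma-E\geq1$ for $z\geq z_0$. This fixes $z_0$.

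\emph{The region $L\leq\sigma\leq L^2$.} Here $\Phi=\sigma^2/y_{\kappa(\sigma)}^2$, and constants may depend on $\ep$. The functions $y_\kappa(t)$ are smooth and positive on the compact set $\ep^2\leq\kappa\leq\kappa_1$, $0\leq t\leq1$. By \eqref{slow}, each derivative $\p_\sigma^j\p_t^l\Phi$ with $j+l\leq4$ differs by $O(\sigma^{2-j}/\log L)$ from the one computed with $\kappa$ frozen. Thus, for large $L$, $\Phi'$ is comparable to $\sigma$, $\Phi''$ is positive and comparable to $1$, and $v'=O(1)$. In particular \eqref{adm} holds. Since \eqref{erm} is valid for \emph{every} $\kappa$ in this range, \eqref{Gam2} gives
\[
\Gamma\geq2\delta_0\,\bar y^{-6}\sigma^2-O(\sigma^2/\log L).
\]
Because $\Delta_g\vr\to0$ at infinity, $E/\sigma^2\to0$ uniformly as $L\to\infty$. Hence $\Gamma-E\geq1$ for large $L$.

\emph{The region $\sigma\geq L^2$.} Here $y=y_{\kappa_1}$, and
\[
\lambda\leq G'\leq2z,\qquad G''\geq-C/\log L,\qquad|G''|+|G'''|+|G^{(4)}|\leq C .
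\]
So \eqref{adm} holds for large $L$, and \eqref{Gam} gives
\[
\Gamma\geq\frac{zG'}{y^4}\Big(3a^2b^2-\frac C{\log L}\Big).
\]
Also $E\leq C\big(1+G'+(\Delta_g\vr)^2G'^2\big)$, so $E/(zG')\to0$ uniformly as $L\to\infty$. Since $zG'\geq\lambda L^2/\bar y$, again $\Gamma-E\geq1$. This proves \eqref{claim}.

The remaining set $\{z\leq z_0\}$ lies in the fixed compact set $\{\sigma\leq\bar yz_0\}$. On it $0\leq\phi\leq z_0^2$. By \eqref{erm} and \eqref{yeps}, the derivatives of $\phi$ that occur in $\mathcal Q$ are $O(\ep^{-4})$ there. Each term of $\mathcal Q$ contains at most three of them, so
\begin{equation}\label{inner}
\mathcal Q\geq-C\ep^{-12}\qquad\text{on }\{z\leq z_0\},
\end{equation}
with $C$ independent of $\ep$ and $L$.

Next we integrate \eqref{carl}. For large $|x|$ we have $\phi=\lambda\sigma/y_{\kappa_1}+\mathrm{const}$. Hence $e^{2\phi}=O(e^{\eta_0|x|/4})$, and the derivatives of $\phi$ grow at most linearly. By Lemma \ref{Lexp} and the assumption $D_tw\in L^\infty_tL^2_x$, the field $\mathcal F+2h|f|^2X$ is integrable on $\R^n\times[0,1]$. It therefore makes no contribution when we integrate \eqref{carl} against $\chi(|x|/r)$ and let $r\to\infty$.

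At $t=0$ we have $\phi\leq1+|x|^2/b^2$ and $|\nabla\phi|+|\phi_t|\leq C\la x\ra^2$, uniformly in $\ep$ and $L$. Thus
\[
|\mathcal I(x,0)|\leq C\la x\ra^2e^{2|x|^2/b^2}(|w|^2+|Dw|^2)(x,0),
\]
which is integrable because $b>\beta$. The same holds at $t=1$ with $a$ in place of $b$. From \eqref{claim} and \eqref{inner} we conclude that
\[
\iint_{z\geq z_0}e^{2\phi}|w|^2\,dx\,dt\leq C\ep^{-12},
\]
with $C$ independent of $\ep$ and $L$.

Let $B$ be any ball on which $\sigma\geq1$, and take $L$ so large that also $\sigma\leq L$ on $B$. By \eqref{yeps}, $z\geq c/\ep$ when $x\in B$ and $|t-t_*|\leq\ep$. For small $\ep$ it follows that
\[
\frac1{2\ep}\int_{t_*-\ep}^{t_*+\ep}\!\int_B|w|^2\,dx\,dt\leq C\ep^{-13}e^{-2c^2/\ep^2}.
\]
Letting $\ep\to0$, we find $w(\cdot,t_*)=0$ on $B$. Hence $w(\cdot,t_*)$ is supported in $\{\vr\leq R+1\}$.
\end{proof}

We also need a local uniqueness statement. It is of the kind proved in \cite{Is}, and we derive it from \eqref{carl} for completeness. Only the local regularity of the coefficients of $P$ is used.

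\begin{lemma}\label{Lloc}
Let $w$ be $C^2$ and satisfy $|Pw|\leq C(|w|+|Dw|)$ near a point $(x_0,t_0)$ with $0<t_0<1$. Let $\psi(x,t)$ be $C^4$, with $\nabla_x\psi\neq0$ and $H_\psi$ positive definite at $(x_0,t_0)$. If $w=0$ at all nearby points where $\psi>\psi(x_0,t_0)$, then $w=0$ near $(x_0,t_0)$.
\end{lemma}

\begin{proof}
Let $\tilde\psi=\psi-\psi(x_0,t_0)-|(x-x_0,t-t_0)|^4$ and $\phi=\tau\tilde\psi$. On a small ball $U$ around $(x_0,t_0)$,
\[
\mathcal B+4H_\phi(\nabla\phi)|f|^2\geq c\tau|Df|^2+c\tau^3|f|^2-C\tau|f|(|f|+|Df|).
\]
Hence, for $\tilde w\in C^2_0(U)$ and large $\tau$, the integral of \eqref{carl} gives
\[
\iint e^{2\phi}\big(\tau|D\tilde w|^2+\tau^3|\tilde w|^2\big)\leq C\iint e^{2\phi}|P\tilde w|^2 .
\]
Take $\tilde w=\theta w$, where $\theta\in C_0^\infty(U)$ equals $1$ near $(x_0,t_0)$. Then $|P\tilde w|\leq C(|\tilde w|+|D\tilde w|)$ up to a bounded error, which is supported in the intersection of the supports of $w$ and $\nabla_{x,t}\theta$. On that set $\tilde\psi\leq-c_0<0$. Absorbing the first term, we get $\iint e^{2\tau\tilde\psi}|\tilde w|^2\leq Ce^{-2c_0\tau}$. Letting $\tau\to\infty$ shows that $\tilde w=0$ where $\tilde\psi>-c_0$.
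\end{proof}

\begin{corollary}\label{Cmax}
Let $I\subset(0,1)$ be a compact interval with $t_0$ in its interior, and suppose that $w=0$ outside a bounded subset of $\R^n\times I$. Let $\psi\in C^4(\R^n)$ and $c\in[-\infty,\infty)$. Assume that for $x$ in $\{\psi>c\}$ the inequality \eqref{ineq} holds, $\nabla\psi(x)\neq0$, and $H_\psi$ is positive definite at $(x,t_0)$. Then $w(\cdot,t_0)=0$ on $\{\psi>c\}$.
\end{corollary}

\begin{proof}
Suppose that $w(x_1,t_0)\neq0$ and $\psi(x_1)>c$. Let $(x_\Lambda,t_\Lambda)$ maximize $\psi(x)-\Lambda(t-t_0)^2$ on the support of $w$ in $\R^n\times I$. The points $x_\Lambda$ stay in a compact subset of $\{\psi\geq\psi(x_1)\}$, and $t_\Lambda\to t_0$ as $\Lambda\to\infty$. For large $\Lambda$, Lemma \ref{Lloc} therefore applies at $(x_\Lambda,t_\Lambda)$. It shows that this point is not in the support, a contradiction.
\end{proof}

\begin{corollary}\label{Cext}
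The function $w$ vanishes outside a bounded subset of $\R^n\times[0,1]$.
\end{corollary}

\begin{proof}
Let $\mathcal T$ be the set of $t\in(0,1)$ for which $w(\cdot,t)$ has compact support. Fix $a$ and $b$ as in Theorem \ref{Tmid}, so that $t_*\in\mathcal T$.

If $T\in\mathcal T$, the function $w(\sqrt T\,x,Tt)$ satisfies our standing assumptions for the rescaled operator. It belongs to $\mathcal G_{\beta/\sqrt T}$ at $t=0$, and to every $\mathcal G_{\alpha'}$ at $t=1$. Apply Theorem \ref{Tmid} to it with $b'=b/\sqrt T$ and any $a'\in(0,4/b')$. We find that $\mathcal T$ contains every $t$ with
\[
\frac1T<\frac1t<\frac1T+\frac4{b^2}.
\]
By iteration, $(0,t_*]\subset\mathcal T$. The same argument on intervals $[T,1]$ gives $[t_*,1)\subset\mathcal T$.

The closed sets $\{t:w(x,t)=0\text{ for }|x|\geq j\}$, $j\in\mathbb N$, thus cover $(0,1)$. By Baire's theorem the union of their interiors is dense. At each $t_0\in(0,1)$ in this union we apply Corollary \ref{Cmax} with $\psi=\vr$ and $c=R_1$, as \eqref{far} allows. It gives $w(\cdot,t_0)=0$ on $\{\vr>R_1\}$. By continuity this holds for all times.
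\end{proof}

\section{proof of theorems 1.1, 1.2 and 1.3}

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion is Corollary \ref{Cext}. Let $\psi$ be a convex function for $g(\cdot,t_0)$. The metric is complete, so a critical point of $\psi$ must be its unique minimum point. If $c=\inf\psi$, then $\{\psi>c\}$ omits at most one point of $\R^n$, and $\nabla\psi\neq0$ on this set. Corollary \ref{Cmax} gives $w(\cdot,t_0)\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u$ be either solution. The equation and the algebra property of Sobolev spaces show that $\p_t^lu$ is continuous in time with values in $H^{s-2l}_{loc}$ for $l\leq2$, and that
\[
\|\p_t^lu(\cdot,t)\|_{H^{s-2l}(Q_k)}\leq C\|u(\cdot,t)\|_{H^s(Q_k)}
\]
uniformly in $k$ and $t$. Since $s>n/2+5$, the functions $\zeta_l=(u_l,\nabla u_l)$, $l=1,2$, are $C^2$ in $(x,t)$ and have bounded continuous $x$-derivatives up to order three. Let
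\[
e(x)=\sup_t\sum_{l=1}^2\big(|\zeta_l|+|\nabla_{x,t}\zeta_l|+|\nabla^2\zeta_l|\big)(x,t).
\]
By Sobolev's inequality on $Q_k$ and the bound $\sup_t|f|\leq\int_0^1(|f|+|\p_tf|)\,dt$,
\[
\sup_{Q_k}e\leq C\sum_{l=1}^2\int_0^1\|u_l(\cdot,t)\|_{H^s(Q_k)}\,dt .
\]
Minkowski's inequality now shows that $e^p$ is summable.

We next conjugate $J$ to $i$. Put $J_\theta=J(\theta\zeta)$, and solve the linear equation
\[
\p_\theta S_\theta=-\tfrac12S_\theta J_\theta\,\p_\theta J_\theta,\qquad S_0=I .
\]
Since $J_\theta$ and $\p_\theta J_\theta$ anticommute, $S_\theta J_\theta S_\theta^{-1}$ does not depend on $\theta$. Hence $S(\zeta)=S_1$ is smooth and invertible, $S(\zeta)J(\zeta)=iS(\zeta)$, and $S(\zeta)-I=O(|\zeta|^p)$.

Let $V=u_1-u_2$ and $g=g(\zeta_1)$. Subtracting the two equations and using \eqref{order}, we get
\[
|\p_tV-J(\zeta_1)g^{jk}\p_j\p_kV|\leq Ce^p(|V|+|\nabla V|).
\]
Moreover,
\[
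|g-I|+|\nabla_{x,t}\,g|+|\nabla_{x,t}S(\zeta_1)|+|\nabla^2S(\zeta_1)|\leq Ce^p .
\]
Therefore $w=S(\zeta_1)V$ satisfies
\[
|i\p_tw+\p_j(g^{jk}\p_kw)|\leq Ce^p(|w|+|\nabla w|).
\]
It is $C^2$, it lies in $L^\infty_tL^2_x$ together with its first derivatives, and it satisfies \eqref{decay}. Theorem \ref{T1}, with $A_l=0$ and $\mu=Ce^p$, gives the first two assertions.

It remains to find a convex function at each time in the three special cases. In case (i) take the square of the arclength from the origin, and in case (ii) take $|x|^2$. In case (iii), fix $t$ and let $\mu_k=\sup_{Q_k}(|g-I|+|\nabla g|)$. Then $\sum\mu_k\leq\delta$, where $\delta=C\ep_0^p$. Choose $c_k>0$ with $\sum c_k=1$ and $c_k\geq\mu_k/(2\delta)$, and define $\vr$ and $\nu$ by \eqref{rho}. Now $|g-I|+|\nabla g|\leq C\delta\nu$ on all of $\R^n$. By \eqref{hess}, $H_\vr$ is everywhere positive definite if $\ep_0$ is small.
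\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $U=(u_1,u_2)$. By the equation, $\p_tU$ and $\p_t^2U$ are continuous in time with values in $H^{s-1}$ and $H^{s-3}$ respectively. So $U$ is $C^2$. By \eqref{diff} at $t=0$, we also have $u_1-u_2\in C([0,1]:H^{s+1})$. As in the previous proof, $e^2$ is summable, where now
\[
e(x)=\sup_t\big(|u_1-u_2|+|\nabla_{x,t}U|\big)(x,t).
\]
In particular $u_1-u_2\to0$ as $|x|\to\infty$, uniformly in $t$.

The bundle $u_1^*T\mathcal N$ is Hermitian and its base is contractible, so it has a unitary frame of class $C^2$. In this frame $J$ is multiplication by $i$. Because $\mathcal N$ is K\"ahler, the Levi-Civita connection is given by skew-Hermitian matrices $A_l$ of class $C^1$. Its curvature is the curvature of $\mathcal N$ evaluated on two derivatives of $u_1$, so $|\Omega|\leq Ce^2$. Let $P=iD_t+D_jD_j$.

For nearby points $q_1,q_2\in\mathcal N$ let $\Psi(q_1,q_2)=\exp_{q_1}^{-1}q_2\in T_{q_1}\mathcal N$. This is a smooth section near the diagonal of $\mathcal N\times\mathcal N$. We denote its covariant derivatives by $\nabla\Psi$ and $\nabla^2\Psi$. In normal coordinates centered at any point of $\mathcal N$,
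\[
\Psi(q_1,q_2)=q_2-q_1+O\big((|q_1|+|q_2|)^3\big).
\]
Thus $\nabla\Psi(\xi_1,\xi_2)=\xi_2-\xi_1$ and $\nabla^2\Psi=0$ on the diagonal. Since $J$ is parallel, the tensor
\[
K(\xi_1,\xi_2)=\nabla\Psi(J\xi_1,J\xi_2)-J\,\nabla\Psi(\xi_1,\xi_2)
\]
vanishes on the diagonal together with its covariant derivative. Hence, near a compact part of the diagonal,
\[
|\nabla^2\Psi|\leq C|\Psi|,\qquad|K|\leq C|\Psi|^2 .
\]

Wherever $u_1$ and $u_2$ are close, set $w=\Psi(U)$. The chain rule and \eqref{SM} give
\[
D_tw-JD_jD_jw=K(D_j\p_jU)-J\,\nabla^2\Psi(\p_jU,\p_jU).
\]
As $|D_j\p_jU|\leq C|\p_tU|$, it follows that
\begin{equation}\label{smineq}
|Pw|\leq C\big(|w||\p_tU|+|\nabla U|^2\big)|w|\leq Ce^2|w| .
\end{equation}
We also have $|w|+|Dw|+|D_tw|\leq Ce$, and the formula for $\nabla\Psi$ on the diagonal gives
\[
|w|+|Dw|\leq C\big(|u_1-u_2|+|\nabla(u_1-u_2)|\big).
\]

The function $w$ is defined for all large $|x|$. Multiply it by a smooth function of $x$ that vanishes on a large ball and equals $1$ outside a larger one. The product satisfies the standing assumptions of Sections 2 and 3, with $g=I$ and $\mu=Ce^2$. By Corollary \ref{Cext}, the closure $\Sigma$ of $\{u_1\neq u_2\}$ is compact.

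Suppose that $\Sigma$ is not empty. Then it contains a point $(x_1,t_1)$ with $x_1\neq0$ and $0<t_1<1$. For large $\Lambda$, the maximum of $\psi=|x|^2-\Lambda(t-t_1)^2$ on $\Sigma$ is attained at a point $(x_0,t_0)$ with $x_0\neq0$ and $0<t_0<1$. We have $u_1=u_2$ where $\psi>\psi(x_0,t_0)$, and by continuity also at $(x_0,t_0)$. So $w$ is defined near this point and satisfies \eqref{smineq} there. Lemma \ref{Lloc} shows that $u_1=u_2$ near $(x_0,t_0)$, which contradicts $(x_0,t_0)\in\Sigma$. Hence $u_1\equiv u_2$.
\end{proof}

\end{document}
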